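\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Thm}[Prop]{Theorem}

\theoremstyle{remark}
\newtheorem{Ex}[Prop]{Example}

\numberwithin{equation}{section}

\newcommand{\td}[2]{\xrightarrow[#1\rightarrow #2]{}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[A short proof of strong non-arithmeticity]{A short proof of strong non-arithmeticity for Zariski dense subsemigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the non-arithmeticity theorem of Grama, Quint and Xiao for Zariski dense subsemigroups of real reductive groups. It takes place in the open Bruhat cell and needs no representation theory, limit sets or symbolic dynamics.
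\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{intro}

Let $G$ be the group of real points of a connected reductive $\mathbb R$-group ${\bf G}$. Fix a maximal $\mathbb R$-split torus ${\bf A}$, with centralizer ${\bf Z}$, and a minimal parabolic $\mathbb R$-subgroup ${\bf P}$ containing ${\bf Z}$. Put ${\bf S}=[{\bf G},{\bf G}]$. We write $A,Z,S$ for the groups of real points, $\mathfrak g,\mathfrak a,\mathfrak z,\mathfrak s$ for the Lie algebras, and $\mathfrak a^{++}\subset\mathfrak a$ for the open Weyl chamber defined by ${\bf P}$. The group $Z$ is the direct product of a compact group $M$ and of $\exp\mathfrak a$. We set $Z^{++}=M\exp\mathfrak a^{++}$ and let $\pi:Z\rightarrow Z/[Z,Z]$ be the quotient map.

An element $g$ of $G$ is loxodromic when its Jordan projection $\lambda_{\mathbb R}(g)$ lies in $\mathfrak a^{++}$ or, equivalently, when $g$ is conjugate in $G$ to some $z$ in $Z^{++}$. The element $\lambda(g)=\pi(z)$ then depends only on the conjugacy class of $g$, and $\lambda_{\mathbb R}(g)$ is its component in $\mathfrak a$. When $g$, $h$ and $gh$ are all loxodromic, we call
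$$D(g,h)=\lambda(gh)\lambda(g)^{-1}\lambda(h)^{-1}\in Z/[Z,Z]$$
the defect of the pair $(g,h)$.

Consider a Zariski dense subsemigroup $\Gamma$ of $G$. By a theorem of Prasad \cite{P}, it contains a loxodromic element. The first non-arithmeticity theorem in this generality is due to Benoist \cite{Be}: the closed subgroup generated by $\lambda_{\mathbb R}(\Gamma)$ contains $\mathfrak a\cap\mathfrak s$. Quint \cite{Q} reached the same conclusion from the defects of $\lambda_{\mathbb R}$ alone (see also \cite[Chap. 7]{BQ}), while Guivarc'h and Raugi \cite{GR} passed from $\lambda_{\mathbb R}$ to $\lambda$. With a view to a local limit theorem \cite{GQX2}, Grama, Quint and Xiao obtained the following common refinement \cite[Thm. 1.1]{GQX1}, which we reprove here.

\begin{Thm}\label{main}
Let $\Gamma$ be a Zariski dense subsemigroup of $G$. Let $\Theta$ be the closed subgroup of $Z/[Z,Z]$ generated by the defects $D(g,h)$, where $g,h\in\Gamma$ and $g$, $h$, $gh$ are loxodromic. Then $\Theta$ contains the identity component of $(Z\cap S)/[Z,Z]$.
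\end{Thm}

The proof has three steps. Let $U^-ZU$ be the open Bruhat cell and $\delta$ its projection onto $Z$. First, after conjugating $\Gamma$, the element $\pi(\delta(uv))$ is a limit of defects for $(u,v)$ in a Zariski dense subset of $U\times U^-$. Next, this subset is stable under a contraction, which forces $\pi(\delta(uv))$ to lie in $\Theta$ for all $u,v$ close to $e$. Finally, we differentiate in $u$ and $v$.

The proof in \cite{GQX1} computes cross ratios in proximal representations and describes $Z/[Z,Z]$ through the action of complex conjugation on the roots. It then studies the subleading eigenvalues in the fundamental representations, case by case. None of this is needed below, and neither is a reduction to simply connected groups.

Our method is closer to the one of Oh and Sarkar \cite{OS}. They reprove Benoist's theorem for subgroups, and they note that their technique also applies to the spectrum in $Z$. They pass to a Zariski dense Schottky subgroup, code its limit set and apply the Liv\v{s}ic theorem. They conclude with a Lie bracket computation and the fact that limit sets do not lie locally in submanifolds of smaller dimension. We keep these last two ideas. By working directly with the Bruhat coordinates of the elements of $\Gamma$, we avoid Schottky subgroups, the coding, the Liv\v{s}ic theorem and the limit set itself, and we reach defects and semigroups.

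Each of the three steps has earlier sources. Taking limits of defects is the idea of \cite{Q,BQ}. The formula of Lemma \ref{limit} is used by Lee and Oh \cite[Sect. 3.2]{LO}; we derive it from a single conjugation identity. The proof of Lemma \ref{analytic} adapts the leading term argument of Edwards, Lee and Oh \cite[Lemma 2.11]{ELO}, which follows Winter \cite[Prop. 3.12]{W1} and has a precursor due to Cantat \cite[Sect. 6]{GR}. Lie algebra methods were applied to the spectrum of $\Gamma$ by Guivarc'h \cite{Gu}, and the derivative of the Bruhat projection appears in \cite[Lemma 5.3]{W2}. We do not rely on any result of these papers. Apart from textbook facts, the only input is the existence of one loxodromic element in $\Gamma$.

\section{Bruhat decomposition and loxodromic elements}
\label{secbruhat}

In this section, we express certain limits of defects through the Bruhat decomposition.

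\subsection{The open cell}
We use the following standard facts (see \cite[Chap. IV and V]{Bo}). Let $U$ and $U^-$ be the groups of real points of the unipotent radicals of ${\bf P}$ and of the opposite parabolic subgroup containing ${\bf Z}$. Both are normalized by $Z$. Their Lie algebras $\mathfrak u$ and $\mathfrak u^-$ are the sums of the positive and of the negative root spaces of $\mathfrak a$, and
$$\mathfrak g=\mathfrak u^-\oplus\mathfrak z\oplus\mathfrak u.$$
The exponential maps $\mathfrak u\rightarrow U$ and $\mathfrak u^-\rightarrow U^-$ are isomorphisms of real algebraic varieties. So is the product map from $U^-\times Z\times U$ onto the Zariski open subset $\Omega=U^-ZU$ of $G$.

Let $\delta:\Omega\rightarrow Z$ be the projection onto the middle factor. For $x\in\Omega$, $v\in U^-$, $u\in U$ and $z,z'\in Z$, the element $vzxz'u$ is in $\Omega$ and
\begin{equation}\label{equivariance}
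\delta(vzxz'u)=z\delta(x)z'.
\end{equation}
The differential of $\delta$ at $e$ is the projection $p:\mathfrak g\rightarrow\mathfrak z$ with kernel $\mathfrak u^-\oplus\mathfrak u$.

For $a$ in $Z^{++}$, the operator $\Ad(a)$ is diagonalizable over $\mathbb C$, because $M$ is compact and commutes with $\exp\mathfrak a$. Its eigenvalues have modulus $>1$ on $\mathfrak u$ and modulus $<1$ on $\mathfrak u^-$.

\subsection{Limits of defects}
After multiplication by a large power of an element of $Z^{++}$, the map $\lambda$ is approximated by $\delta$.

\begin{Lem}\label{limit}
Let $a\in Z^{++}$ and $x\in\Omega$. Then $a^nx$ is loxodromic for large $n$, and
$$\lambda(a^nx)\pi(a)^{-n}\td{n}{\infty}\pi(\delta(x)).$$
\end{Lem}

\begin{proof}
Define continuous maps $f_n:\Omega\rightarrow G$ by setting, for $v\in U^-$, $z\in Z$ and $u\in U$,
$$f_n(vzu)=v\,(a^{-n}u^{-1}a^n)\,zu\,(a^nv^{-1}a^{-n}).$$
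With $w=a^nva^{-n}u^{-1}$, we have
\begin{equation}\label{conjugation}
a^nf_n(vzu)=w\,a^nz\,w^{-1}.
\end{equation}
The two factors in parentheses in the definition of $f_n$ tend to $e$, locally uniformly in $u$ and $v$. Hence $f_n$ tends to the identity map, uniformly on compact subsets of $\Omega$.

It follows that $x=f_n(x_n)$ for large $n$, with $x_n\rightarrow x$. Indeed, identify an open neighborhood of $x$ in $\Omega$ with a Euclidean space with origin $x$. For large $n$, the map $y\mapsto y-f_n(y)$ is defined on the closed unit ball, and it tends uniformly to $0$ there. Brouwer's theorem then gives a fixed point $x_n$, and these fixed points tend to the origin.

By \eqref{conjugation}, $a^nx$ is conjugate to $a^n\delta(x_n)$. As $\delta(x_n)$ converges to $\delta(x)$ and $\mathfrak a^{++}$ is an open cone, $a^n\delta(x_n)$ is in $Z^{++}$ for large $n$. Thus $a^nx$ is loxodromic and $\lambda(a^nx)=\pi(a)^n\pi(\delta(x_n))$.
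\end{proof}

\begin{Cor}\label{defect}
Let $a\in Z^{++}$, and let $u\in U$ and $v\in U^-$ satisfy $uv\in\Omega$. Take $x\in U^-Zu$ and $y\in vZU$. Then $a^nx$, $ya^n$ and $a^nxya^n$ are loxodromic for large $n$, and
$$D(a^nx,ya^n)\td{n}{\infty}\pi(\delta(uv)).$$
\end{Cor}

\begin{proof}
By \eqref{equivariance}, we have $xy\in\Omega$ and $\delta(xy)=\delta(x)\delta(uv)\delta(y)$. The elements $ya^n$ and $a^nxya^n$ are conjugate to $a^ny$ and $a^{2n}xy$ respectively. Apply Lemma \ref{limit} to $x$, $y$ and $xy$. Since $Z/[Z,Z]$ is Abelian, the powers of $\pi(a)$ cancel in the defect, as do $\pi(\delta(x))$ and $\pi(\delta(y))$ in the limit.
\end{proof}

\begin{Ex}
Take $G={\rm SL}_2(\mathbb C)$, seen as a real group, and identify the diagonal subgroup $Z$ with $\mathbb C^\star$ through the first entry. For $u=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $v=\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$ with $st\neq-1$, we get $\delta(uv)=1+st$. These values fill a neighborhood of $1$ as $s$ and $t$ range over a neighborhood of $0$.
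\end{Ex}

\section{Analytic functions and linear contractions}
\label{secanalytic}

The subgroup $\Theta$ is locally defined by analytic equations, whereas Zariski density only concerns polynomials. The next lemma passes from one to the other.

\begin{Lem}\label{analytic}
Let $V$ be a finite-dimensional real vector space. Let $T\in{\rm GL}(V)$ be diagonalizable over $\mathbb C$, with all eigenvalues of modulus $<1$, and let $E$ be a Zariski dense subset of $V$ with $TE\subset E$. If a real analytic function $F$ on an open neighborhood $O$ of $0$ vanishes on $E\cap O$, then $F$ vanishes identically near $0$.
\end{Lem}

\begin{proof}
Choose coordinates $w_1,\ldots,w_d$ on $V\otimes\mathbb C$ in which $T$ is diagonal, with entries $t_1,\ldots,t_d$. Near $0$ we have an absolutely convergent expansion $F(w)=\sum_{k\in\mathbb N^d}c_kw^k$, in multi-index notation. Suppose that some $c_k$ is not zero. For every $\varepsilon>0$, only finitely many $k$ satisfy $|t^k|\geq\varepsilon$. We may therefore set
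$$r=\max\{|t^k| : c_k\neq0\}>0\quad\mbox{and}\quad Q(w)=\sum_{|t^k|=r}c_kw^k,$$
and $Q$ is a nonzero polynomial.

Fix $w$ in $E$. For all large $n$, the point $T^nw$ is in $E$ and close to $0$, so
$$0=r^{-n}F(T^nw)=\sum_k c_k\,(t^k/r)^n\,w^k.$$
The series converges absolutely, and the modulus of each of its terms is nonincreasing in $n$. By compactness of the $d$-dimensional torus, there are integers $n_j\rightarrow\infty$ such that $(t_i/|t_i|)^{n_j}\rightarrow1$ for every $i$. Dominated convergence along this sequence gives $Q(w)=0$.

Thus the real and imaginary parts of $Q$ vanish on $E$, hence on $V$. This gives $Q=0$, a contradiction.
\end{proof}

\section{The group generated by the defects}

We now apply the two previous sections to $\Gamma$. Let $H=\pi^{-1}(\Theta)$. This is a closed subgroup of $Z$, hence a Lie subgroup, and we denote its Lie algebra by $\mathfrak h$. We have to show that $\mathfrak h$ contains $\mathfrak z\cap\mathfrak s$.

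\subsection{Bruhat coordinates of the semigroup}
Zariski density is used only in the following statement.

\begin{Prop}\label{local}
For all $X\in\mathfrak u$ and $Y\in\mathfrak u^-$ close enough to $0$, the element $\delta(\exp X\exp Y)$ belongs to $H$.
\end{Prop}

\begin{proof}
By \cite{P}, $\Gamma$ contains a loxodromic element $a$. Conjugating $\Gamma$ does not change $\Theta$, so we may assume that $a$ is in $Z^{++}$. Set
\begin{align*}
E^+&=\{X\in\mathfrak u : \Gamma\cap U^-Z\exp(X)\neq\emptyset\},\\
E^-&=\{Y\in\mathfrak u^- : \Gamma\cap\exp(Y)ZU\neq\emptyset\}.
\end{align*}
These are the images of $\Gamma\cap\Omega$, which is Zariski dense in $\Omega$, under surjective regular maps $\Omega\rightarrow\mathfrak u$ and $\Omega\rightarrow\mathfrak u^-$. Hence $E=E^+\times E^-$ is Zariski dense in $V=\mathfrak u\times\mathfrak u^-$. Since $\Gamma a\subset\Gamma$ and $a\Gamma\subset\Gamma$, the set $E$ is stable under the linear map
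$$T(X,Y)=(\Ad(a)^{-1}X,\Ad(a)Y),$$
which is diagonalizable over $\mathbb C$ with eigenvalues of modulus $<1$.

Let $\log$ be the local inverse of $\exp:\mathfrak z\rightarrow Z$ at $e$. By the closed subgroup theorem, an element $z$ of $Z$ close to $e$ belongs to $H$ if and only if $\log z\in\mathfrak h$. On a small neighborhood $O$ of $0$ in $V$, we thus have a real analytic map
$$F:O\rightarrow\mathfrak z/\mathfrak h,\qquad F(X,Y)=\log\delta(\exp X\exp Y)+\mathfrak h,$$
which vanishes exactly when $\delta(\exp X\exp Y)\in H$.

If $(X,Y)$ is in $E\cap O$, Corollary \ref{defect} shows that $\pi(\delta(\exp X\exp Y))$ is a limit of defects of pairs of elements of $\Gamma$, so $F(X,Y)=0$. By Lemma \ref{analytic}, applied to each coordinate of $F$, the map $F$ vanishes near $0$.
\end{proof}

\subsection{Conclusion}
It remains to differentiate.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $X\in\mathfrak u$ and $Y\in\mathfrak u^-$. By \eqref{equivariance}, the map $\delta$ is invariant under right multiplication by $U$. For small real $s$ and $t$, Proposition \ref{local} therefore gives
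$$\delta\bigl(\exp(t\Ad(\exp sX)Y)\bigr)=\delta\bigl(\exp(sX)\exp(tY)\bigr)\in H.$$
Differentiating at $t=0$, we get $p(\Ad(\exp sX)Y)\in\mathfrak h$. Differentiating this at $s=0$, we get $p([X,Y])\in\mathfrak h$. Thus $p([\mathfrak u,\mathfrak u^-])\subset\mathfrak h$.

We also have $[\mathfrak z,\mathfrak z]\subset\mathfrak h$, since $H$ contains $[Z,Z]$. All the other brackets between the summands of $\mathfrak g=\mathfrak u^-\oplus\mathfrak z\oplus\mathfrak u$ lie in $\mathfrak u$ or in $\mathfrak u^-$, where $p$ vanishes. As $\mathfrak s=[\mathfrak g,\mathfrak g]$, we obtain
$$\mathfrak z\cap\mathfrak s\subset p(\mathfrak s)=p([\mathfrak g,\mathfrak g])\subset\mathfrak h.$$
Hence $H$ contains the identity component of $Z\cap S$. Its image under $\pi$ is the identity component of $(Z\cap S)/[Z,Z]$, which is therefore contained in $\Theta$.
\end{proof}

\end{document}
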